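# The number of unconditional bases in $c_0$- and $\ell_p$-products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza and Kalton proved that if $X$ has nontrivial cotype and a non-molecular unconditional basis, then the unconditional basis of $c_0(X)$ is not unique up to permutation. We show that there is then a continuum of bases, and we prove a version which needs no cotype. It applies to $c_0(T^*)$, $\ell_1(T)$ and $\ell_2(T^{(2)})$, where $T$ is Tsirelson space. We then count the unconditional bases of every $c_0$- or $\ell_p$-product of a left- or right-dominant space. The number is one or the continuum, and we list the cases of uniqueness. For example, the $c_0$-product of the Nakano space with exponents $(\log\log\log n)^\alpha$ has a unique unconditional basis exactly when $\alpha\ge1$.

## 1. Introduction

We count the normalized unconditional bases of a Banach space by identifying two of them when a permutation makes them equivalent. The count is at most the continuum. When it is one, the space has a *unique unconditional basis*.

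Bourgain, Casazza, Lindenstrauss and Tzafriri [3] proved uniqueness for $c_0(\ell_1)$, $c_0(\ell_2)$, $\ell_1(c_0)$ and $\ell_1(\ell_2)$, and asked whether uniqueness always passes from $X$ to $c_0(X)$. Casazza and Kalton showed that Tsirelson space $T$ is a counterexample [4, 5]. Their main result [5, Theorem 4.3] says that if $X$ has nontrivial cotype and $c_0(X)$ has a unique unconditional basis, then the basis of $X$ is *molecular* (see Section 2). They stated an analogue for $\ell_p(X)$, for bases which do not contain the bases of $\ell_p^n$ uniformly. They also deduced that the only right-dominant spaces for which $c_0(X)$ has a unique unconditional basis are $c_0$, $\ell_1$ and $\ell_2$. Albiac and Ansorena [2] later found many infinite products with unique unconditional bases among non-locally convex spaces.

In Section 2 we show that the hypotheses of [5] yield a continuum of bases. We also obtain a local form of molecularity assuming only that no infinite subset of the basis spans the outer space (Theorem 2.3). This reaches $c_0(T^*)$, $\ell_1(T)$ and $\ell_2(T^{(2)})$, which the hypotheses of [5] exclude.

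The remaining sections classify the products $\ell_p(X)$, $1\le p\le\infty$, of all left- or right-dominant spaces (Theorem 5.2). Each has either one unconditional basis or a continuum. Besides the classical cases there is exactly one further family with uniqueness. It occurs for $p=1$ and $p=\infty$, and consists of the Nakano spaces whose exponents satisfy a doubly exponential counting condition. We do not know whether the alternative "one or the continuum" holds for $c_0(X)$ with arbitrary $X$.

We now fix terminology. When $p=\infty$, the space $\ell_p$ and all $\ell_p$-products are understood in the sense of $c_0$. A *sequence space* is a space of real functions on a countable set whose unit vectors form a normalized 1-unconditional basis. We write $X_A$ for the band spanned by $(e_n)_{n\in A}$, and $X'$ for the sequence space spanned by the biorthogonal functionals. Equality of sequence spaces allows equivalent norms.

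We write $V\le_C W$ if there is an injection $\pi$ of the index sets with
$$C^{-1}\|a\|_V\le\Big\|\sum a_ne_{\pi(n)}\Big\|_W\le C\|a\|_V .$$
We write $V\le W$ if this holds for some $C$, and $V\sim W$ if $\pi$ can be a bijection. These relations pass to $V'$ and $W'$. By the Cantor–Bernstein principle (see [4]), $V\le W\le V$ implies $V\sim W$. We also use the cancellation principle of [1]:
$$V^m\le_C W^m\quad\Longrightarrow\quad V\le_{m^2C}W.\tag{1.1}$$
Indeed, the given injection defines a bipartite multigraph with left degrees $m$ and right degrees at most $m$. Hall's lemma provides a matching, which splits into $m^2$ pieces, each a $C$-equivalence.

A sequence space on $\mathbb N$ is *left-dominant* [4] if there is $\rho$ such that $\|\sum v_k\|\le\rho\|\sum u_k\|$ whenever $(u_k)$ and $(v_k)$ are each finite disjoint sequences in $c_{00}$, with $\operatorname{supp}u_k<\operatorname{supp}v_k$ and $\|u_k\|=\|v_k\|$. It is *right-dominant* if instead $\|\sum u_k\|\le\rho\|\sum v_k\|$, and *dominant* in either case. Passing to $X'$ interchanges the two properties.

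For $1<q_n<\infty$, the *Nakano space* $h(q_n)$ is the completion of $c_{00}$ under the norm $\inf\{\lambda>0:\sum|x(n)/\lambda|^{q_n}\le1\}$. The space $h(q_n)'$ is the Nakano space with the conjugate exponents. Every $\ell_p$ is a Nakano space, since $\ell_1=h(1+1/n)$ and $c_0=h(n+1)$. Nakano [8] proved that
$$h(q_n)=h(\tilde q_n)\iff \sum_n c^{1/|1/q_n-1/\tilde q_n|}<\infty\ \text{ for some }0<c<1.\tag{1.2}$$
In particular, $h(q_n)=\ell_p$ if $|1/q_n-1/p|=O(1/\log n)$. If $(x_i)$ is a normalized disjoint sequence in $c_{00}$ and $\alpha_i\le q_n\le\beta_i$ on the support of $x_i$, the definition gives
$$\|a\|_{h(\beta_i)}\le\Big\|\sum a_ix_i\Big\|_{h(q_n)}\le\|a\|_{h(\alpha_i)}.\tag{1.3}$$
Thus $m$ such vectors are $e^K$-equivalent to the basis of $\ell_q^m$ if $|1/q_n-1/q|\le K/\log m$ on their supports.

We call $X$ *$p$-thin* if $X=h(q_n)$ for some sequence with $1/q_n\to1/p$ such that, for some $C$ and all $0<\epsilon\le1$,
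$$\#\{q:\ q=q_n\text{ for some }n,\ |1/q-1/p|\ge\epsilon\}\le\exp\exp(C/\epsilon).$$
Exponents are counted here without multiplicity.

Finally, a space or a family of spaces is *sufficiently Euclidean* if it contains uniformly complemented copies of all the $\ell_2^n$. We need the following results, [4, Theorem 3.5] and [5, Proposition 2.4 and Corollary 2.5].

**Theorem 1.1.** (1) *If a sequence space $Y$ is not sufficiently Euclidean, then every normalized complemented unconditional basic sequence in $Y$ is equivalent to a complemented disjoint sequence in some $Y^N$.*

(2) *If a sequence of spaces is not sufficiently Euclidean, then neither is its $c_0$-product or its $\ell_1$-product.*

## 2. A criterion for a product to have a continuum of unconditional bases

Fix $1\le p\le\infty$ and a sequence space $X$ on $\mathbb N$. A *$\delta$-cover* is a finite family $\mathcal F=(A_k)_{k=1}^m$ of subsets of $\mathbb N$, repetitions allowed, with $\sum\chi_{A_k}\ge\delta m$. Put
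$$X_I(\mathcal F)=\Big(\sum_{k=1}^mX_{I\cap A_k}\Big)_{\ell_p},\qquad X(\mathcal F)=X_{\mathbb N}(\mathcal F),\qquad X[\mathcal F]=\ell_p(X(\mathcal F)).$$
By the *summands* of $X[\mathcal F]$ we mean the individual copies of the $X_{A_k}$. Splitting a set into $m$ pieces shows that
$$I\subset A_1\cup\dots\cup A_m\quad\Longrightarrow\quad X_I\le_m\Big(\sum X_{I\cap A_k}\Big)_{\ell_p}.\tag{2.1}$$

We use three constructions. The last two, and Lemma 2.1, come from the proofs of Lemma 4.2 and Theorem 4.3 in [5].

(a) If $\mathcal F$ is a $\frac12$-cover, the unions of all $t$-tuples of its members form a $(1-2^{-t})$-cover $\mathcal F'$, and $X[\mathcal F']\le_tX[\mathcal F]$.

(b) If $\mathcal F_j$ is a $(1-2^{-j-1})$-cover for each $j$, the intersections $A_1\cap\dots\cap A_s$ with $A_j\in\mathcal F_j$ form a $\frac12$-cover $\mathcal G_s$. For $s\ge j$, each member of $\mathcal G_s$ lies in a member of $\mathcal F_j$. We put $\mathcal G_0=(\mathbb N)$ and $m_s=|\mathcal G_s|$.

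(c) Given disjoint sets $B_\sigma$ indexed by the $r$-subsets $\sigma$ of $\{1,\dots,m\}$, the sets $A_k=\mathbb N\setminus\bigcup_{\sigma\ni k}B_\sigma$ form a $(1-r/m)$-cover. The union of any $r$ of them misses some $B_\sigma$.

**Lemma 2.1.** *If $\mathcal F$ is a $\frac12$-cover, the identity of $X_I$ factors through $X_I(\mathcal F)$ with constant $2$.*

*Proof.* Let $d=\sum\chi_{A_k}$. Put $Jx=m^{-1/p}(x\chi_{A_k})_k$ and $Q(y_k)=m^{1/p}d^{-1}\sum y_k$. Then $QJ$ is the identity, $\|J\|\le1$ and $\|Q\|\le2$. ∎

Call $X$ *$p$-robust* if there is $C$ such that $X\le_CX[\mathcal F]$ for every $\frac12$-cover $\mathcal F$. Call it *locally $p$-robust* if there is $C$ such that $X_F\le_CX[\mathcal F]$ for every such cover and every finite $F$.

**Proposition 2.2.** *The space $\ell_p(X)$ has a continuum of unconditional bases in each of the following cases.*

(1) *$X$ is not locally $p$-robust, and is the $\ell_p$-product of finitely or infinitely many bands $X_I$ with $\ell_p\not\le X_I$.*

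(2) *$X$ is not $p$-robust, and there is no $C$ with $\ell_p^n\le_CX$ for all $n$.*

*Proof.* For each infinite $M\subset\mathbb N$ we construct $W_M\le\ell_p(X)$ containing a complemented copy of $\ell_p(X)$. By Pełczyński's decomposition method, $W_M$ is isomorphic to $\ell_p(X)$. It then suffices to show that $W_M\le_jW_{M'}$ is impossible when $j\in M\setminus M'$, because an almost disjoint family of sets $M$ gives a continuum of bases.

(1) After renorming, write $\ell_p(X)=\ell_p(X_{I_s})_{s\ge1}$ with $\ell_p\not\le X_{I_s}$. Using (a), choose inductively $(1-2^{-j-1})$-covers $\mathcal F_j$ and finite sets $F_j$ so that
$$X_{F_j}\not\le_{jd_jm_{j-1}}X[\mathcal F_j],\qquad\text{where}\quad P_i=X_{F_i}(\mathcal G_{i-1}),\quad d_j=1+\sum_{i<j}\dim P_i .$$
Let $W_M$ be the $\ell_p$-product of all the spaces $X_{I_s}(\mathcal G_s)$ and of infinitely many copies of each $P_j$ with $j\in M$. By Lemma 2.1 it contains $\ell_p(X)$ complementably.

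Let $j\in M\setminus M'$, and let $R$ be the product of the $X_{I_s}(\mathcal G_s)$ with $s<j$. This product is finite, so $\ell_p\not\le R$. The factors of $W_{M'}$ with $s\ge j$, and the $P_i$ with $i>j$, are made of bands lying in members of $\mathcal F_j$. For $i<j$ we have $P_i\le_{d_j}\ell_p$. Hence
$$W_{M'}\le_{d_j}R\oplus_pX[\mathcal F_j].$$
If $W_M\le_jW_{M'}$, then $\ell_p(P_j)\le_{jd_j}R\oplus_pX[\mathcal F_j]$. Since $\ell_p\not\le R$, some copy of $P_j$ has no basis vector sent into $R$. But $X_{F_j}\le_{m_{j-1}}P_j$ by (2.1), which contradicts the choice of $\mathcal F_j$.

(2) Now choose the covers so that $X\not\le_{jm_{j-1}}X[\mathcal F_j]$. Define inductively $P_j=\ell_p^{k_j}(X(\mathcal G_{j-1}))$, where $k_j$ is so large that $\ell_p^{k_j}\not\le_jR_j=(\sum_{i<j}P_i)_{\ell_p}$. This is possible because $R_j$ is a band in a finite power of $X$. Put $W_M=\ell_p(P_j)_{j\in M}$. Again Lemma 2.1 applies.

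If $j\in M\setminus M'$ and $W_M\le_jW_{M'}$, then $P_j\le_jR_j\oplus_pX[\mathcal F_j]$. One of the $k_j$ copies of $X(\mathcal G_{j-1})$ avoids $R_j$, and (2.1) gives a contradiction. ∎

Following [5], $X$ is *molecular* if there are $C$ and $N$ such that every partition of $\mathbb N$ into $N$ sets has a member $B$ with $X\le_CX_{\mathbb N\setminus B}$. We call $X$ *locally $p$-molecular* if we require only that $X_F\le_C\ell_p(X_{\mathbb N\setminus B})$ for all finite $F$.

**Theorem 2.3.** *Suppose that $\ell_p(X)$ has fewer than continuum many unconditional bases.*

(1) *If $\ell_p\not\le X$, then $X$ is locally $p$-molecular.*

(2) *If there is no $C$ with $\ell_p^n\le_CX$ for all $n$, then $X$ is molecular and $X^2\sim X$. This applies in particular when $p=\infty$ and $X$ has nontrivial cotype.*

*Proof.* (1) By Proposition 2.2, $X$ is locally $p$-robust, with constant $C$ say. Suppose it is not locally $p$-molecular. For each $r$ put $m=r2^{r+1}$. Choose a partition of $\mathbb N$ into $\binom mr$ sets, and an integer $n_r>n_{r-1}$, such that
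$$X_{[1,n_r]}\not\le_r\ell_p(X_{\mathbb N\setminus B})\quad\text{for each member }B.\tag{2.2}$$
Let $\mathcal F_r$ be the cover given by (c), and form $\mathcal G_s$ as in (b).

Fix injections witnessing $X_{[1,n_s]}\le_CX[\mathcal G_s]$. Let $D_s$ consist of the least index sent into each summand that is used. Then $X_{D_s}\le_C\ell_p$. A subsequence of $(\chi_{D_s})$ converges pointwise to some $\chi_D$, and $X_D\le_C\ell_p$. So $D$ is finite.

Take $r\ge\max(C,|D|)$, and then $s\ge r$ with $D_s\cap[1,n_r]\subset D$. The $s$th injection sends $[1,n_r]$ into at most $r$ summands, each lying in a member of $\mathcal F_r$. By (c), this contradicts (2.2).

(2) Here $X$ is $p$-robust, with constant $C$ say. Choose $r$ with $\ell_p^r\not\le_CX$. An injection witnessing $X\le_CX[\mathcal F]$ then uses fewer than $r$ summands. Put
$$\mathcal M=\{A\subset\mathbb N:\ X\le_C\ell_p^r(X_A)\},\qquad N=\binom{2r}r .$$
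By (c), every partition into $N$ sets has a member $B$ with $\mathbb N\setminus B\in\mathcal M$.

To remove the multiplicity $r$ we use a category argument of the kind found in [6]. The family $\mathcal M$ is analytic and closed under supersets. If it were meager, there would be a partition of $\mathbb N$ into finite intervals $J_n$ such that each member of $\mathcal M$ meets all but finitely many of them (cf. [10]). Grouping the $J_n$ according to $n$ modulo $N$ shows that this is impossible.

So $\mathcal M$ is comeager in a basic open set. Hence there is $n$ such that $A\cup[1,n]\in\mathcal M$ for comeager many $A\subset(n,\infty)$. In a generic partition of $(n,\infty)$ into $2r+2$ sets, every member has this property. Therefore
$$X^{2r+2}\le X^r\oplus E\le X^{r+1}$$
for some finite-dimensional $E$. By (1.1), $X^2\sim X$. Now $X^r\le X\le(X_A)^r$ uniformly for $A\in\mathcal M$, and (1.1) shows that $X$ is molecular. ∎

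Say that $X$ is *asymptotically $\ell_r$ on subsets* if there is $L$ such that, for every $m$, any $m$ sufficiently distant basis vectors are $L$-equivalent to the basis of $\ell_r^m$. Here "sufficiently distant" means that all their indices exceed a bound depending on $m$.

Every dominant space has this property for some $r\in[1,\infty]$ (cf. [4]). Indeed, Krivine's theorem [7] gives block sequences 2-equivalent to the basis of $\ell_r^m$ in every tail. We compare the given vectors with one such sequence on their left and another on their right.

**Corollary 2.4.** *Suppose $X$ is asymptotically $\ell_r$ on subsets, $X\ne\ell_r$ and $\ell_p\not\le X$. Then $\ell_p(X)$ has a continuum of unconditional bases.*

*Proof.* Otherwise $X$ is locally $p$-molecular, with constants $C$ and $N$. We claim that
$$X_{[1,b]}\le_K\ell_p(\ell_r)\quad\text{for some $K$ and all $b$.}\tag{2.3}$$
If not, given $a$, choose $b$ such that $X_{[1,b]}\not\le_{CL(a+1)}\ell_p(\ell_r)$. For $a'$ large enough, any $b$ basis vectors outside $(a,a']$ are $L(a+1)$-equivalent to the basis of $\ell_r^b$. Thus $X_{[1,b]}\not\le_C\ell_p(X_{\mathbb N\setminus(a,a']})$. Taking $N$ successive intervals of this kind, and enlarging them to a partition, gives a contradiction.

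Each injection in (2.3) partitions $[1,b]$ according to the copy of $\ell_r$ used. In a pointwise limit we obtain a partition of $\mathbb N$ into sets $H$ with $X_H\le_K\ell_r$, whose transversals $D$ satisfy $X_D\le_K\ell_p$. There are therefore only finitely many of these sets, and $X=\ell_r$. ∎

## 3. Dominant spaces whose bases contain the basis of $\ell_p$

We begin with a finite form of Zippin's theorem on perfectly homogeneous bases [11].

**Lemma 3.1.** *Let $E$ be a sequence space of dimension at least $m$. Suppose that $\|\sum x_i\|\le K\|\sum y_i\|$ for any two disjoint sequences of length at most $m$ with $\|x_i\|=\|y_i\|$. Then there is $q\in[1,\infty]$ such that every normalized disjoint sequence of length $k\le m$ is $L$-equivalent to the basis of $\ell_q^k$, where $L$ depends only on $K$.*

*Proof.* Assume $m\ge2$. Let $\phi(k)$ be the norm of the sum of the first $k$ basis vectors. Then $\phi(kl)\approx\phi(k)\phi(l)$ for $kl\le m$, with constants depending only on $K$.

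Put $s=\lfloor\log_2m\rfloor$, define $t\in[0,1]$ by $\phi(2^s)=2^{ts}$, and let $\psi(i)=\log_2\phi(2^i)-ti$. Then $\psi(s)=0$ and $|\psi(i+j)-\psi(i)-\psi(j)|\le c=c(K)$ for $i+j\le s$. Let $\Delta=\max_{i\le s}|\psi(i)|$. For $i\le s/2$ we have $|\psi(i)|\le(\Delta+c)/2$. For $i>s/2$ we have $|\psi(i)|\le|\psi(s-i)|+c$. Thus $\Delta\le3c$, and $\phi(k)\approx k^t$ for $k\le m$. If $t=0$ we are done.

Otherwise put $q=1/t$. Let $x_1,\dots,x_k$ be disjoint, with $k\le m/2$ and $\sum\|x_i\|^q=1$. The integers $n_i=\lfloor m\|x_i\|^q\rfloor$ have sum between $m/2$ and $m$. The $x_i$ with $n_i=0$ have a sum of norm $\lesssim m^{-t}\phi(m)\approx1$. Compare the others with the vectors $m^{-t}\chi_{B_i}$, where the $B_i$ are disjoint and $|B_i|=n_i$. This gives $\|\sum x_i\|\approx1$. A sequence of length at most $m$ splits into three of length at most $m/2$. ∎

**Theorem 3.2.** *If $X$ is dominant, locally $p$-robust and $\ell_p\le X$, then $X$ is $p$-thin.*

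*Proof.* The hypotheses and conclusion pass between $(X,p)$ and $(X',p')$, so assume that $X$ is left-dominant with constant $\rho$. We may also assume $X\ne\ell_p$. Let $C$ be the constant of local robustness. Implicit constants depend only on $X$.

Suppose $D=\{d_k\}$ satisfies $X_D\le_C\ell_p$, and $(x_k)$ is a disjoint sequence in $c_{00}$ with $d_k<\operatorname{supp}x_k$. Then
$$\Big\|\sum x_k\Big\|\approx\big\|(\|x_k\|)\big\|_p.\tag{3.1}$$
For the upper estimate, compare with $(e_{d_k})$. For the lower estimate, compare with far-out terms of a subsequence of the basis spanning $\ell_p$.

Let $L$ be the constant of Lemma 3.1 for $K=\rho C^2$. Call a set $H$ *flat* if $X_H\le_L\ell_q$ for some $q$. If $H$ is finite and $X_H\le_CX_{H'}$ for some $H'$ entirely to the left or entirely to the right of $H$, then $H$ is flat. To see this, take two disjoint sequences in $X_H$, move the appropriate one into $X_{H'}$, and use dominance. This verifies the hypothesis of Lemma 3.1 with $m=|H|$.

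*Step 1: a decomposition of $X$.* Put $a_1=1$. Given $a_j$, let $\mu_j$ be the largest size of a set $D\subset[1,a_j]$ with $X_D\le_C\ell_p$. Starting after $a_j$, mark off $\binom{2\mu_j}{\mu_j}$ successive intervals, each as short as possible subject to not being a union of $2\mu_j$ flat sets. Let $I_j=(a_j,a_{j+1}]$ be their union, and put $I_0=\{1\}$.

These intervals exist. Otherwise, by compactness, a tail of $\mathbb N$ would be a finite union of flat sets. Since $X$ is asymptotically $\ell_p$ on subsets, the infinite ones would span $\ell_p$, giving $X=\ell_p$. By minimality, each marked interval is a union of $2\mu_j+1$ flat sets. So $I_j$ is a union of at most $16^{\mu_j}$ flat sets.

Fix $t$. For each $1\le j\le t$, apply construction (c) to the marked intervals to obtain a $\frac12$-cover of $I_j$. Choose one member from each of these covers in all possible ways, and adjoin the complement of $I_1\cup\dots\cup I_t$. The resulting unions form a $\frac12$-cover $\mathcal F$ of $\mathbb N$. Take an injection witnessing $X_{[1,a_{t+1}]}\le_CX[\mathcal F]$. As before, let $D$ consist of the least index sent into each summand. Then $1\in D$ and $X_D\le_C\ell_p$.

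Suppose $D$ misses $I_j$ for some $1\le j\le t$. Then $I_j$ is sent into at most $|D\cap[1,a_j]|\le\mu_j$ summands. These all omit one marked interval $J\subset I_j$. Divide $J$ according to the summand receiving each index, and the side of $J$ on which it lands. This writes $J$ as a union of $2\mu_j$ flat sets, a contradiction.

Thus $D$ meets each of $I_0,\dots,I_t$. Since $t$ is arbitrary, we conclude, using (3.1), that
$$\mu_j\ge j\qquad\text{and}\qquad X=\ell_p(X_{I_j})_{j\ge0}.\tag{3.2}$$

*Step 2: each $X_{I_j}$ is uniformly a Nakano space.* Fix $j\ge1$, and put $M=\mu_j+1$ and $m=16^M$. Estimate (3.1) holds for any $M$ disjoint vectors in $X_{I_j}$. By a bounded number of iterations it holds for any $O(M^2)$ of them.

Let $\phi_k(n)$ be the supremum of $\|x_1+\dots+x_k\|$ over normalized disjoint sequences in $c_{00}$ supported in $[n,\infty)$. It is nonincreasing in $n$ and lies in $[1,k]$. Hence $I_j$ splits into $O(M^2)$ intervals on each of which all the functions $\lfloor\log_2\phi_{2^i}\rfloor$, $0\le i\le4M$, are constant. Split each such interval $[a,b]$ into $[a,b)$ and $\{b\}$, and call the resulting sets *windows*.

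Let $V=[a,b)$ be a window. For $k=2^i\le m$, a sum of $k$ normalized disjoint vectors in $X_V$ has norm between $\phi_k(b)/\rho$ and $2\phi_k(b)$. It follows that any two normalized disjoint sequences in $X_V$ of the same length $k\le m$ have sums of comparable norm.

The same is true for disjoint sequences of length at most $m$ with $\|x_i\|=\|y_i\|$. Indeed, normalize so that the largest norm is 1, and discard the terms of norm less than $1/m$. Sort the rest into $O(M)$ groups by dyadic size, and apply (3.1) to the group sums. So Lemma 3.1 applies to $X_V$ with $m'=\min(m,|V|)$, and gives an exponent $q$.

If a window has at most $M$ points, it spans $\ell_p^{|V|}$ uniformly, and we assign its points the exponent $p$. Otherwise $M^{1/q}\approx M^{1/p}$. Partition $V$ into at most $m'$ flat sets $H$, with exponents $q_H$. If $|H|\le m'$ we may take $q_H=q$. If $|H|>m'$, then $(m')^{1/q_H}\approx(m')^{1/q}$. In both cases
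$$|1/q_H-1/q|\lesssim1/\log m',\qquad |1/q_H-1/p|\lesssim1/\log M .$$
Assign the exponent $q_H$ to the points of $H$. As $I_j$ is finite, we may perturb all the assigned exponents slightly so that they lie in $(1,\infty)$. For $x\in X_V$, (1.3) now gives
$$\|x\|\approx\big\|(\|x\chi_H\|_{q_H})_H\big\|_q\approx\|x\|_{h(q_n)} .$$
By (3.1) and (1.3), both norms on $X_{I_j}$ are uniformly equivalent to their $\ell_p$-sums over the $O(M^2)$ windows. So they are uniformly equivalent on $X_{I_j}$.

*Step 3.* On $I_j$ we have $|1/q_n-1/p|\lesssim1/\log(\mu_j+1)\le1/\log(j+1)$. By (1.2) and (1.3), $h(q_n)$ is the $\ell_p$-product of its bands on the $I_j$. Hence $X=h(q_n)$ by (3.2), with $q_1$ chosen arbitrarily.

An exponent with $|1/q_n-1/p|\ge\epsilon$ occurs in $I_j$ only if $j\le\mu_j\le e^{O(1/\epsilon)}$. Each $I_j$ carries $O(\mu_j^216^{\mu_j})$ distinct exponents. Therefore $X$ is $p$-thin. ∎

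## 4. Unconditional bases in $c_0$-products of Nakano spaces

Let $X=h(q_n)$, where $(q_n)$ is nondecreasing and tends to $\infty$. For $k\ge0$ put $I_k=\{n:2^k\le q_n<2^{k+1}\}$. Since $\sum2^{-2^k}<1$, we have $X=c_0(X_{I_k})$. Thus every finite power of a band of $c_0(X)$ has the form
$$Y=c_0(X_{A_\omega})_{\omega\in\Omega},\qquad\text{each $A_\omega$ contained in some $I_k$}.$$
We index $Y$ by pairs $(\omega,n)$, and write $y[\omega]$ for the components of $y\in Y$.

Let $(u_i)_{i\in\mathcal N}$ be a normalized complemented disjoint sequence in $Y$, and let $U$ be the sequence space it defines. As in [5], we may take the projection to be $Py=\sum\langle y,u_i^*\rangle u_i$, where $u_i,u_i^*\ge0$ and $\operatorname{supp}u_i^*\subset\operatorname{supp}u_i$. Then $f_i=u_iu_i^*$ is a probability measure. The next lemma is taken from [5, Section 3].

**Lemma 4.1.** *If $f_i(B_i)\ge\delta>0$ for all $i$, then $(u_i\chi_{B_i})$ is a complemented disjoint sequence equivalent to $(u_i)$. There is also such a sequence $(v_i)$ with $\operatorname{supp}v_i\subset B_i\cap\operatorname{supp}u_i$ and $\|v_i[\omega]\|\in\{0,1\}$. The constants depend only on $\delta$ and $\|P\|$.*

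*Proof.* We have $P(u_i\chi_{B_i})=f_i(B_i)u_i$, and the functionals $f_i(B_i)^{-1}u_i^*\chi_{B_i}$ define a projection dominated by $\delta^{-1}P$. This proves the first assertion, in any sequence space. Next, $\sum_\omega\|u_i^*[\omega]\|\le\|P\|$. So the components of $u_i\chi_{B_i}$ of norm less than $\delta/(2\|P\|)$ carry $f_i$-mass at most $\delta/2$. Delete them and normalize the rest. ∎

We now adapt the proofs of Theorems 3.2 and 4.1 of [5], from which we borrow the maximal family, the quantiles and the use of Hall's lemma. Those proofs rely on a uniform lower estimate, which is absent here. In its place we use the fact that, where the exponents are about $q$, splitting into $e^{O(q)}$ pieces costs only a constant. We must also avoid applying Lemma 4.1 to sets of mass as small as $e^{-O(q)}$.

**Proposition 4.2.** *There is a partition of $\mathcal N$ into a set $\mathcal N_0$ and sets $\mathcal B$, called clusters, with $U=c_0(\mathcal N_0)\oplus c_0(U_{\mathcal B})_{\mathcal B}$. For each cluster there are $q=2^k$, a probability $F$ on $\Omega$, and sets $J_i\subset I_k$ and $S_i\subset\Omega$ for $i\in\mathcal B$, such that the following hold with constants independent of $\mathcal B$.*

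(1) *$F(S_i)\ge\theta$ for all $i\in\mathcal B$, where $\theta^{-1}=e^{O(q)}$.*

(2) *If $\omega\in S_i$, the support of $u_i[\omega]$ meets $J_i$.*

(3) *For any choice of $n_i\in J_i$, the norm of $U_{\mathcal B}$ is equivalent to that of $h(q_{n_i})_{i\in\mathcal B}$.*

*Proof.* Choose $r_i\le s_i$ so that each of the sets $\{n\le r_i\}$, $\{r_i\le n\le s_i\}$ and $\{n\ge s_i\}$ has $f_i$-mass at least $\frac13$. Write $\|a\|_{(r)}$ and $\|a\|_{(s)}$ for the Nakano norms with exponents $(q_{r_i})$ and $(q_{s_i})$.

Lemma 4.1 applied to $\{n\ge s_i\}$, together with (1.3), gives $\|a\|_U\lesssim\|a\|_{(s)}$. Next apply it to $\{n\le r_i\}$, and let $L_\omega$ be the set of $i$ for which the resulting vector has a component of norm one at $\omega$. We obtain
$$\sup_\omega\|a\chi_{L_\omega}\|_{(r)}\lesssim\|a\|_U\lesssim\sup_\omega\|a\chi_{L_\omega}\|_U\lesssim\sup_\omega\|a\chi_{L_\omega}\|_{(s)}.\tag{4.1}$$
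Put $\mathcal N_0=\{i:q_{s_i}\ge2q_{r_i}\}$. For finite $D\subset\mathcal N_0\cap L_\omega$ we have
$$\|\chi_D\|_{(r)}\lesssim\|\chi_D\|_{(s)}\le\|\chi_D\|_{(r)}^{1/2}.$$
So these norms are bounded, and $U_{\mathcal N_0}=c_0(\mathcal N_0)$ by (4.1).

For $i\notin\mathcal N_0$, the interval $[r_i,s_i]$ meets at most two of the $I_k$. Choose $k(i)$ so that $J_i=[r_i,s_i]\cap I_{k(i)}$ satisfies $f_i\{n\in J_i\}\ge\frac16$. Lemma 4.1 gives a corresponding sequence $(v_i)$, with functionals $(v_i^*)$ and projection $Q$. Put
$$S_i=\{\omega:v_i[\omega]\ne0\},\qquad R_\omega=\{i:\omega\in S_i\},\qquad F_i(\omega)=\langle v_i[\omega],v_i^*[\omega]\rangle .$$
Then (2) holds, and $F_i$ is a probability carried by $S_i$. Different values of $k(i)$ use different summands of $Y$. So we may fix $k$, put $q=2^k$, and consider only the indices with $k(i)=k$. For these, $q/2\le q_{r_i}\le q_{s_i}\le4q$.

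*Construction of the clusters.* Put $\eta=1/12$. Let $M$ be the least integer exceeding $(\|Q\|/\eta)^{2q}$, and put $\theta=\eta/M$. We first show that, for finite $D$,
$$D\subset R_\omega,\quad\big\|\max_{i\in D}F_i\big\|_1\ge\eta|D|\quad\Longrightarrow\quad|D|<M.\tag{4.2}$$
Choose disjoint sets $\Omega_i\subset\Omega$ with $\sum_{i\in D}F_i(\Omega_i)\ge\eta|D|$. The vector $y=\sum_{i\in D}v_i\chi_{\{\omega\in\Omega_i\}}$ has norm at most 1. By (1.3),
$$\|Q\|\ge\|(Qy)[\omega]\|\ge\Big(\sum_{i\in D}F_i(\Omega_i)^{2q}\Big)^{1/2q}\ge\eta|D|^{1/2q},$$
which proves (4.2).

For each $\omega$ take a maximal set $D$ satisfying the hypothesis of (4.2), and put $G_\omega=\max_{i\in D}F_i$. Then
$$\|G_\omega\|_1\le M,\qquad\|(F_i-G_\omega)_+\|_1\le\eta\quad(i\in R_\omega).\tag{4.3}$$

Let $\mathcal A$ be a maximal set of indices such that $\|\max_{\alpha\in D}F_\alpha\|_1\ge|D|/2$ whenever $D\subset\mathcal A$ and $|D|\le M$. By (4.2), $\sum_{\alpha\in\mathcal A}\chi_{S_\alpha}\le M$. Hence the set
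$$\Gamma_\omega=\{\alpha\in\mathcal A:G_\omega(S_\alpha)\ge\theta\}$$
has at most $M^2/\theta$ elements.

For each $i$ there is $D_i\subset\mathcal A$ with $|D_i|\le M$ and $\|F_i\wedge\max_{\alpha\in D_i}F_\alpha\|_1\ge\frac12$. For $i\in\mathcal A$ take $D_i=\{i\}$. For $i\notin\mathcal A$ this follows from maximality and the identity $f\wedge g=f+g-f\vee g$. Write
$$F_i\wedge\max_{\alpha\in D_i}F_\alpha=\sum_{\alpha\in D_i}g_{i\alpha},\qquad0\le g_{i\alpha}\le F_\alpha,\qquad\pi_{i\alpha}=\|g_{i\alpha}\|_1 .$$
Thus $\frac12\le\sum_\alpha\pi_{i\alpha}\le1$. If $\omega\in S_i$, then (4.3) gives
$$\sum_{\alpha\in D_i\setminus\Gamma_\omega}\pi_{i\alpha}\le F_i\Big(\bigcup_{\alpha\in D_i\setminus\Gamma_\omega}S_\alpha\Big)\le\eta+M\theta=2\eta .$$
The terms with $\pi_{i\alpha}<\theta$ have sum at most $\eta$. Integrating in $\omega$ with respect to $F_i$, we get
$$\sum_{\alpha:\ \pi_{i\alpha}\ge\theta}\pi_{i\alpha}\,F_i\{\omega:\alpha\in\Gamma_\omega\}\ge\tfrac12-3\eta=\tfrac14 .$$
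Since $F_\alpha(S_i)\ge\pi_{i\alpha}$, there is $\alpha(i)\in\mathcal A$ with
$$F_{\alpha(i)}(S_i)\ge\theta,\qquad F_i\{\omega:\alpha(i)\in\Gamma_\omega\}\ge\tfrac14 .$$

The clusters are the sets $\mathcal B_\alpha=\{i:\alpha(i)=\alpha\}$, and (1) holds with $F=F_\alpha$. Restricting each $v_i$ to $\{\omega:\alpha(i)\in\Gamma_\omega\}$ gives an equivalent sequence, by Lemma 4.1. In that sequence each summand of $Y$ meets at most $M^2/\theta$ clusters. The summands satisfy an upper $q$-estimate with constant one, so
$$\|a\|_U\lesssim(M^2/\theta)^{1/q}\max_\alpha\|a\chi_{\mathcal B_\alpha}\|_U\lesssim\max_\alpha\|a\chi_{\mathcal B_\alpha}\|_U .$$
This is the required $c_0$-decomposition.

*Proof of (3).* Let $a$ be finitely supported in one cluster, with $\|a\|_{(s)}=1$. Averaging with respect to $F$ gives $\omega$ with $\sum_{i\in R_\omega}|a_i|^{q_{s_i}}\ge\theta$. Hence
$$\|a\|_U\gtrsim\|a\chi_{R_\omega}\|_{(s)}\ge\theta^{2/q}\gtrsim1 .$$
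Now let $b$ be finitely supported in the cluster, with $\|b\|_{(r)}=1$. Define $a$ by $|a_i|^{q_{s_i}}=|b_i|^{q_{r_i}}$. By the last estimate and (4.1), $\|a\chi_{L_\omega}\|_{(s)}\ge c$ for some $\omega$, where $c>0$ is a uniform constant. Thus $\sum_{i\in L_\omega}|b_i|^{q_{r_i}}\ge c^{4q}$, so $\|b\chi_{L_\omega}\|_{(r)}\ge c^8$. By (4.1), $\|b\|_U\gtrsim1$. On the cluster we therefore have
$$\|\cdot\|_{(r)}\lesssim\|\cdot\|_U\lesssim\|\cdot\|_{(s)}\le\|\cdot\|_{h(q_{n_i})}\le\|\cdot\|_{(r)}.\qquad∎$$

**Proposition 4.3.** (1) *$U\le c_0(X)$.*

(2) *If $X$ is $\infty$-thin and $U\sim c_0(X)$, then $U\le Y$.*

*Proof.* (1) Let $D$ be a finite subset of a cluster. By disjointness, $|D\cap R_\omega|\le|\bigcup_{i\in D}J_i|$ for each $\omega$. Averaging with respect to $F$ gives $\theta|D|\le|\bigcup_{i\in D}J_i|$. By Hall's lemma we can choose $n_i\in J_i$ with no value used more than $\lceil1/\theta\rceil$ times in the cluster.

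So the cluster splits into $e^{O(q)}$ sets, each uniformly equivalent to a subset of the basis of $X$. By Proposition 4.2(3), $U_{\mathcal B}$ satisfies an upper $q$-estimate with a uniform constant. It is therefore uniformly the $c_0$-product of these pieces.

(2) Give $U$ the norm of $c_0(X)$. By parts (2) and (3) of Proposition 4.2, there is $K$ such that $U_{\mathcal B\cap R_\omega}\le_KX_{A_\omega}$ for all $\mathcal B$ and $\omega$. Call a finite set $H\subset\mathbb N$ *recurrent* if $X_H\le_KX_{A_\omega}$ for infinitely many $\omega$. Singletons are recurrent, and so are subsets of recurrent sets. It suffices to show that each $X_{I_l}$ is uniformly a $c_0$-product of bands on recurrent sets. All the resulting pieces of $c_0(X)$ can then be placed in distinct summands of $Y$.

Fix $l$. Only finitely many $\omega$ satisfy $X_H\le_KX_{A_\omega}$ for some non-recurrent $H\subset I_l$. These summands are finite-dimensional, so they meet only finitely many $u_i$. Hence one of the infinitely many copies of $I_l$ in $\mathcal N$ avoids them. Identify that copy with $I_l$.

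Let $B$ be the nonempty intersection of $I_l$ with a cluster having parameters $q,\theta,F$, and put $\bar q=\max(q,2^l)$. Every set $B\cap R_\omega$ is recurrent. Also $X_B$ satisfies an upper $\bar q$-estimate with a uniform constant. So it remains to cover $B$ by $e^{O(\bar q)}$ recurrent sets.

Divide $B$ into classes $H_1,\dots,H_\nu$ according to the value of the exponent $q_n$. By thinness, $\log(2\nu)=e^{O(\bar q)}$. The $F$-mean of $|H_j\cap R_\omega|$ is at least $\theta|H_j|$, so
$$F\{\omega:|H_j\cap R_\omega|\ge\theta|H_j|/2\}\ge\theta/2 .$$
Choose $\lceil2\theta^{-1}\log(2\nu)\rceil$ points $\omega$ independently with law $F$. With positive probability, every class $H_j$ has a chosen point in the displayed event.

Permutations within the classes are isometries of $X_B$, so they preserve recurrence. The classes served by one point $\omega$ are covered by $\lceil2/\theta\rceil$ such permuted copies of $B\cap R_\omega$. The total number of sets is $e^{O(\bar q)}$, as required. ∎

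**Theorem 4.4.** *If $p\in\{1,\infty\}$ and $X$ is $p$-thin, then $\ell_p(X)$ has a unique unconditional basis.*

*Proof.* Let $p=\infty$, and rearrange the exponents so that they are nondecreasing. The spaces $X_{I_k}$ are finite-dimensional, and their ultraproducts as $k\to\infty$ are abstract $M$-spaces. So this family is not sufficiently Euclidean. By Theorem 1.1(2), neither is $c_0(X)$.

Let $U$ be the sequence space defined by an unconditional basis of $c_0(X)$. Theorem 1.1(1) and Proposition 4.3(1) give $U\le c_0(X)$. In particular, every power of $U$ is a space of the form $Y$. By Theorem 1.1(1) again, the canonical basis of $c_0(X)$ is equivalent to a complemented disjoint sequence in some $U^N$. Proposition 4.3(2) gives
$$c_0(X)^N\sim c_0(X)\le U^N .$$
By (1.1) and the Cantor–Bernstein principle, $U\sim c_0(X)$.

If $p=1$, then $X'$ is $\infty$-thin, and $\ell_1(X)$ is not sufficiently Euclidean by duality and Theorem 1.1(2). By Lemma 4.1, a complemented disjoint sequence in a sequence space $Z$ may be taken finitely supported. If it defines the space $V$, its biorthogonal functionals then form a complemented disjoint sequence in $Z'$ defining $V'$. Dualizing both applications of Theorem 1.1(1) in this way, the preceding argument gives $U'\sim c_0(X')$ for every unconditional basis of $\ell_1(X)$. Hence $U\sim\ell_1(X)$. ∎

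## 5. Uniqueness of unconditional bases in products of dominant spaces

One more source of bases is needed. It uses independent indicator functions, in the manner of Rosenthal [9]. Non-uniqueness was already known in several of the cases below, for instance for $\ell_2(\ell_1)$ and $\ell_2(c_0)$ [3].

**Lemma 5.1.** *Let $X$ be a Nakano space. Then $\ell_p(X)$ has a continuum of unconditional bases if either $1<p<\infty$ and $X\ne\ell_p$, or $X=\ell_r$ with $r\notin\{1,2,\infty\}$.*

*Proof.* Among any $n$ exponents there are at least $n/\lceil\log n\rceil$ whose reciprocals lie within $1/\log n$ of each other. By (1.3), the corresponding basis vectors are $e$-equivalent to the basis of some $\ell_q^N$.

We claim that for some $1<u<\infty$, the space $\ell_p(X)$ contains uniformly complemented copies of spaces $\ell_u(\ell_q^N)$ with $N^{|1/q-1/u|}$ unbounded. In the second case take $u=r$ and $q=2$. In the first case take $u=p$. By (1.2), for every $K$ there are arbitrarily large $n$ for which $n$ of the exponents satisfy $|1/q-1/p|\ge K/\log n$. The preceding observation then proves the claim.

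Given such $q$ and $N$, let $m=\lfloor N^{1/6}\rfloor$. Let $A_1,\dots,A_{m^6}$ be independent events of probability $1/m$ in a finite probability space. Let $E$ be the sequence space defined by the vectors $m^{1/u}\chi_{A_i}\otimes e_i$ in $L_u(\ell_q^{m^6})$.

The projection $(x_i)\mapsto(m\chi_{A_i}\int_{A_i}x_i)$ onto $E$ has norm bounded in terms of $u$ alone. For $q=1$ this follows from Rosenthal's inequality for independent nonnegative variables [9],
$$\Big\|\sum y_i\Big\|_u\le C_u\max\Big(\sum\|y_i\|_1,\ \Big(\sum\|y_i\|_u^u\Big)^{1/u}\Big).$$
The case $q=\infty$ follows by duality, and the rest by interpolation.

The sum of $k$ basis vectors of $E$ has norm $\phi(k)=(m\,\mathbf E\beta^{u/q})^{1/u}$, where $\beta$ is binomial with parameters $k$ and $1/m$. Hence, with constants depending only on $u$,
$$\phi(k)\approx k^{1/u}\quad(k\le m),\qquad\phi(m^2)\approx m^{1/u+1/q}.\tag{5.1}$$

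Choose such spaces $E_j$, with parameters $m_j$ and $t_j=|1/q-1/u|$, so that $m_j>m_{j-1}^2$ and $m_j^{t_j}\ge j^4$. For $M\subset\mathbb N$, the space
$$W_M=\ell_p(X)\oplus_p\ell_p(E_j)_{j\in M}$$
is isomorphic to $\ell_p(X)$ by the decomposition method.

Suppose $E_j\le_jW_M$, where $j\notin M$ is large. Of the $m_j^6$ image vectors, either $m_j^3$ lie in distinct factors, or $m_j^3$ lie in a single factor. By dimension, that factor is a copy of $X$ or an $E_i$ with $i>j$. In each case we find $m_j^2$ of the image vectors, and a number $t$, such that the sum of any $k$ of them has norm $\approx k^t$. Thus for $E_j$ the ratio $\phi(m_j^2)/\phi(m_j)^2$ is within a factor $O(j^3)$ of 1. This contradicts (5.1). So $W_{M'}\le W_M$ forces $M'\setminus M$ to be finite, and the lemma follows. ∎

**Theorem 5.2.** *Let $X$ be a left- or right-dominant sequence space and let $1\le p\le\infty$. Then $\ell_p(X)$ has a unique unconditional basis in the following cases:*

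1. *$p=2$ and $X=\ell_2$;*
2. *$p\in\{1,\infty\}$ and $X$ is $c_0$, $\ell_1$ or $\ell_2$;*
3. *$p\in\{1,\infty\}$ and $X$ is $p$-thin.*

*In every other case $\ell_p(X)$ has a continuum of unconditional bases.*

*Proof.* Uniqueness in the first two cases is classical or is proved in [3]. The third case is Theorem 4.4.

Conversely, suppose there are fewer than continuum many bases. If $\ell_p\not\le X$, then $X=\ell_r$ for some $r$, by Corollary 2.4.

Otherwise some subsequence $(e_{n_k})$ is equivalent to the basis of $\ell_p$. Comparing vectors supported in $(n_k,n_{k+1}]$ with $e_{n_k}$ and with $e_{n_{k+2}}$ shows that $X$ is an $\ell_p$-product of finite-dimensional bands. By Proposition 2.2(1), $X$ is locally $p$-robust. By Theorem 3.2 it is $p$-thin.

In both cases $X$ is a Nakano space, and Lemma 5.1 leaves only the listed possibilities. ∎

**Examples.** The spaces $T$, $T^*$ and $T^{(2)}$ have unique unconditional bases [3, 4]. They are dominant and contain no $\ell_p$ or $c_0$. So all their $c_0$- and $\ell_p$-products have a continuum of unconditional bases.

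Next let $p\in\{1,\infty\}$ and $\alpha>0$. Let $X_\alpha=h(q_n)$, where $(q_n)$ is monotone and
$$|1/q_n-1/p|=(\log\log\log n)^{-\alpha}\quad\text{for large }n.$$
Each $X_\alpha$ is dominant. It has a unique unconditional basis by [4], since $|1/q_n-1/q_{2n}|\log n$ is bounded. We claim that *$\ell_p(X_\alpha)$ has a unique unconditional basis if $\alpha\ge1$, and a continuum if $\alpha<1$.*

By (1.2), replacing $q_n$ by $q_{2^k}$ for $2^k\le n<2^{k+1}$ does not change the space. This shows that $X_\alpha$ is $p$-thin when $\alpha\ge1$.

Conversely, suppose $X_\alpha=h(\tilde q_n)$. By (1.2), for each large $i$ there is $n_i\in[2^{i^2},2^{i^2+1})$ with $|1/\tilde q_{n_i}-1/q_{n_i}|=O(i^{-2})$. Consecutive numbers $1/q_{n_i}$ differ by at least $c/(i\log^2i)$. So the $\tilde q_{n_i}$ are eventually distinct, and $|1/\tilde q_{n_i}-1/p|\approx(\log\log i)^{-\alpha}$. Thinness therefore forces $\alpha\ge1$.

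Finally, these spaces show that the hypothesis $\ell_p\not\le X$ cannot be dropped from Theorem 2.3(1). The proof of (2.3) did not use that hypothesis. If $X_1$ were locally $p$-molecular, (2.3) with $r=p$ would give $X_1=\ell_p$, which is false by (1.2). Yet $\ell_p(X_1)$ has a unique unconditional basis.
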